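\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\nbd}[2]{\mathcal{N}_{#2}({#1})}
\newcommand{\Set}[1]{\mathcal{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dhat}{\hat{d}}

\title[A short proof of bounded packing]{A short proof of bounded packing\\ in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}
\keywords{Relative hyperbolicity, quasiconvex subgroup, bounded packing, width}

\begin{document}

\begin{abstract}
Hruska and Wise proved that a relatively quasiconvex subgroup of a relatively hyperbolic group has bounded packing, provided that its intersection with each conjugate of a peripheral subgroup has bounded packing in that conjugate. We give a short proof of their theorem in its full generality. The only results used are the thinness of relative geodesic triangles and Ramsey's theorem. As an application, we recover their theorem on finite height and width.
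\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

The cosets of a quasiconvex subgroup of a word hyperbolic group cannot crowd together: a large enough family of them always contains two that are far apart. This fact underlies the finite width theorem of Gitik--Mitra--Rips--Sageev \cite{GMRS98}, as well as Sageev's proof that the cube complex dual to a quasiconvex codimension--$1$ subgroup is finite dimensional \cite{Sageev97}. In the hyperbolic case it now has a very short proof. The purpose of this note is to supply one in the relatively hyperbolic case.

\subsection{Bounded packing}

Following Hruska--Wise \cite{HW09}, we say that $H\le G$ has \emph{bounded packing} if, for every $D$, the families of left cosets of $H$ that are pairwise within distance $D$ have bounded cardinality. We prove their main result.

\begin{thm}[Hruska--Wise, Theorem~1.1, \cite{HW09}]
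\label{thm:Main}
Let $G$ be a finitely generated group that is hyperbolic relative to a finite collection $\PP$ of subgroups, and let $H\le G$ be relatively quasiconvex. If $H\cap gPg^{-1}$ has bounded packing in $gPg^{-1}$ for all $g\in G$ and $P\in\PP$, then $H$ has bounded packing in $G$.
\end{thm}

\subsection{Pairwise close cosets}

The original proof, which is the only one we know of in this generality, occupies most of Sections 5--8 of \cite{HW09}. It draws on the work of Dru\c{t}u--Sapir \cite{DS05} on the word metric and on a comparison between word geodesics and relative geodesics. An induction on $n$ shows that in a pairwise close family of relatively quasiconvex sets, either every $n$ members pass near a common point, or all members pass near one peripheral coset. The constants depend on $n$, and this dependence is removed by first proving that $H$ has finite height. The proofs of bounded packing for stable and strongly quasiconvex subgroups \cite{AMST19,Tran19} also go through finite height.

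For hyperbolic groups there is a quicker route. Chepoi--Dragan--Vax\`es \cite{CDV17} showed that pairwise close, uniformly quasiconvex sets all meet one ball whose radius does not depend on the number of sets. As Haettel--Hoda--Petyt point out \cite[Section~3.3]{HHP23}, bounded packing follows at once, since a ball meets boundedly many cosets. This argument does not suffice in a relative Cayley graph, where balls are infinite.

From \cite{CDV17} we borrow the idea of viewing each coset from a basepoint, through a nearest point. We do not, however, look for a center of the whole family. Given two close cosets $A$ and $B$, follow a relative geodesic from the identity to a place where they are close, and stop \emph{one step before} it first comes near both. We show that the stopping point is either near $A$ or on a list of boundedly many points depending only on $A$, and likewise for $B$. The lists need not have bounded diameter, but only their length matters. Color each pair of cosets by the positions of its stopping point on the two lists. In a monochromatic subfamily, either all members but one pass near a single point, or all pairs have the same stopping point and so come together in a peripheral coset through that point. In both cases the subfamily has bounded size, and Ramsey's theorem finishes the proof.

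The bound obtained is a Ramsey number, and we do not recover the finer description of pairwise close families given in \cite[Theorem~8.9]{HW09}.

\subsection{Overview}

Section~\ref{sec:Relative} contains the definitions and the two results that the proof quotes. In Section~\ref{sec:Cosets} we construct the lists and treat cosets that come together in one peripheral coset. Theorem~\ref{thm:Main} is proved in Section~\ref{sec:Packing}. In Section~\ref{sec:Width} we deduce finite height and width.

\section{Packing and relative geodesics}
\label{sec:Relative}

\begin{defn}[Bounded packing]
Let $K$ be a subgroup of a group $L$ that has a left invariant metric with finite balls. Then $K$ has \emph{bounded packing} in $L$ if for each $D$ there is a finite upper bound on the size of a set of left cosets of $K$ whose pairwise distances are at most $D$.
\end{defn}

Cosets $xK$ and $yK$ are within distance $D$ exactly when $x^{-1}y\in KBK$, where $B$ is the closed $D$--ball about $1$. Since balls are finite and every finite set lies in a ball, the property does not depend on the metric. In particular it is preserved by isomorphisms.

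From now on $(G,\PP)$ is relatively hyperbolic, in the sense of Bowditch as in \cite{HW09}, or equivalently in the sense of Osin \cite{Osin06}. The cosets $gP$ with $g\in G$ and $P\in\PP$ are the \emph{peripheral cosets}. If $\PP$ is empty, we replace it by the collection consisting of the trivial subgroup. This changes neither the hypotheses nor the metrics below.

Fix a finite symmetric generating set $\Set{S}$ of $G$. Let $d$ be the word metric for $\Set{S}$, and let $\dhat$ be the word metric for $\Set{S}\cup\bigcup_{P\in\PP}P$. Both are left invariant, and $\dhat\le d$. A \emph{relative geodesic} is a sequence of vertices $x_0,\dots,x_\ell\in G$, with $\ell\ge0$, such that $\dhat(x_i,x_j)=|i-j|$. If $v$ and $z$ are consecutive vertices, then $v^{-1}z$ lies in $\Set{S}$ or in a member of $\PP$. In either case
\begin{equation}
\label{eqn:Edge}
   d(z,vP)\le 1 \quad\text{for some } P\in\PP.
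\end{equation}

\emph{All distances refer to $d$ unless we write $\dhat$ or say ``relative.''} We write $\nbd{Y}{r}$ for the closed $r$--neighborhood of $Y\subseteq G$, and $b(r)$ for the number of points in a closed ball of radius $r$. Distinct left cosets of a subgroup are disjoint, so at most $b(r)$ of them come within $r$ of any one point.

\begin{defn}[Osin \cite{Osin06}]
A subgroup $H\le G$ is \emph{relatively quasiconvex} if there is an integer $\sigma\ge0$ such that every relative geodesic with endpoints in $H$ lies in $\nbd{H}{\sigma}$.
\end{defn}

By left invariance, each left coset of $H$ has the same property with the same $\sigma$. Relative hyperbolicity enters the proof only through the following form of the thin triangle condition.

\begin{thm}[Osin, Theorem~3.26, \cite{Osin06}]
\label{thm:Thin}
There is an integer $\nu\ge 0$ such that, in any triangle whose sides are relative geodesics, each vertex of one side is within $d$--distance $\nu$ of a vertex of one of the other two sides.
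\end{thm}

It follows that in a polygon with $n\ge3$ relative geodesic sides, each side lies in the $(n-2)\nu$--neighborhood of the union of the others. To see this, cut off a triangle containing the given side and induct on $n$.

We also use the finite Ramsey theorem for pairs.

\begin{thm}[Ramsey \cite{Ramsey30}]
\label{thm:Ramsey}
For all positive integers $q$ and $m$ there is an integer $n$ such that, whenever the two-element subsets of an $n$--element set are colored with $q$ colors, some $m$--element subset has all its pairs the same color.
\end{thm}

\section{Cosets of a relatively quasiconvex subgroup}
\label{sec:Cosets}

Throughout this section and the next, $H$ is as in Theorem~\ref{thm:Main} and $\sigma$ is its quasiconvexity constant. Roughly speaking, the first lemma says that there are only boundedly many points from which a relative geodesic heading from $1$ toward a coset can step into a neighborhood of that coset.

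\begin{lem}[Entry points]
\label{lem:Entry}
For each integer $D\ge0$ there are integers $R\ge D$ and $k$ with the following property. Each left coset $A$ of $H$ has an associated set $F(A)\subseteq G$ of at most $k$ points such that, if $c$ is a relative geodesic from $1$ to a point of $\nbd{A}{D}$ and $v$ is a vertex of $c$ with $\dhat(v,A)\le R+1$, then
\[
   v\in \nbd{A}{R}\cup F(A).
\]
\end{lem}

\begin{proof}
Put $R:=(D+1)\nu+D+\sigma$ and $k:=(2R+2)\,b(R)$. Choose $a\in A$ minimizing $\dhat(1,a)$, and a relative geodesic $\gamma$ from $1$ to $a$. Let $F(A)$ be the $R$--neighborhood of the set of vertices $u$ of $\gamma$ with $\dhat(u,a)\le 2R+1$. There are at most $2R+2$ such vertices, so $|F(A)|\le k$.

Let $c$ and $v$ be as in the statement. Join the endpoint of $c$ to a point $y\in A$ by a path of at most $D$ edges labelled by $\Set{S}$, and regard each of these edges as a relative geodesic. Join $y$ to $a$ by a relative geodesic. All these paths lie in $\nbd{A}{D+\sigma}$, and together with $c$ and $\gamma$ they form a polygon with at most $D+3$ sides. Hence $v$ is within $(D+1)\nu$ of a vertex $u$ that lies either in $\nbd{A}{D+\sigma}$ or on $\gamma$. In the first case $v\in\nbd{A}{R}$. In the second case, the minimality of $\dhat(1,a)$ gives
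\[
   \dhat(u,a)=\dhat(u,A)\le \dhat(u,v)+\dhat(v,A)\le 2R+1,
\]
so $v\in F(A)$.
\end{proof}

The second lemma involves no hyperbolicity, and is the only place where the hypothesis on peripheral subgroups is used. It corresponds to the final step of the original argument \cite[proof of Theorem~8.10]{HW09}.

\begin{lem}[Packing along a peripheral coset]
\label{lem:Peripheral}
For each $r$ there is a constant $M(r)$ with the following property. Let $Q$ be a peripheral coset and let $\Set{A}$ be a set of left cosets of $H$. If any two members of $\Set{A}$ are within $r$ of a common point of $Q$, then $|\Set{A}|\le M(r)$.
\end{lem}

\begin{proof}
We may assume that $|\Set{A}|\ge2$ and, after translating, that $Q=P\in\PP$. Let $\Set{C}$ be the finite set of left cosets of $H$ that come within $r$ of $1$. Every $A\in\Set{A}$ is within $r$ of some $z\in P$, and then $z^{-1}A\in\Set{C}$. Since $\PP$ and $\Set{C}$ are finite, it is enough to fix $C=gH\in\Set{C}$ and to bound, in terms of $P$, $C$ and $r$, the number of members of $\Set{A}$ of the form $pC$ with $p\in P$.

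The stabilizer of $C$ in $P$ is $K:=P\cap gHg^{-1}$, so distinct cosets $pC$ correspond to distinct cosets $pK$. Choose $E$ so that every member of $\Set{C}$ in the $P$--orbit of $C$ can be written as $tC$ with $t\in P$ and $d(1,t)\le E$. If $z\in P$ is within $r$ of $pC$, then $z^{-1}pC=tC$ for such a $t$. Thus $zt\in pK$, and $d(z,pK)\le E$. It follows that the cosets $pK$ with $pC\in\Set{A}$ are pairwise within $2E$. Conjugating the hypothesis on $H\cap g^{-1}Pg$ by $g$ shows that $K$ has bounded packing in $P$, which gives the required bound.
\end{proof}

\section{Packing relatively quasiconvex subgroups}
\label{sec:Packing}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Fix an integer $D\ge0$, and take $R$, $k$ and the sets $F(A)$ from Lemma~\ref{lem:Entry}. Number the points of each $F(A)$ by distinct integers from $\{1,\dots,k\}$. For $v\in\nbd{A}{R}\cup F(A)$, define the \emph{$A$--label} of $v$ to be $0$ if $v\in\nbd{A}{R}$, and to be the number of $v$ in $F(A)$ otherwise.

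Let $A_1,\dots,A_n$ be distinct left cosets of $H$ that are pairwise within $D$. We must bound $n$. After discarding at most $b(R)$ of the cosets, we may assume that none is within $R$ of $1$.

For each $i<j$, choose a relative geodesic from $1$ to a point of $\nbd{A_i}{D}\cap\nbd{A_j}{D}$. Let $z_{ij}$ be its first vertex in $\nbd{A_i}{R}\cap\nbd{A_j}{R}$. This vertex exists because $R\ge D$, and it is not $1$, so it has a predecessor $v_{ij}$. The relative distance from $v_{ij}$ to each of $A_i$ and $A_j$ is at most $R+1$. By Lemma~\ref{lem:Entry}, therefore, $v_{ij}$ has an $A_i$--label $\lambda$ and an $A_j$--label $\mu$. By the choice of $z_{ij}$, these are not both $0$. Using \eqref{eqn:Edge}, pick $P\in\PP$ with $d(z_{ij},v_{ij}P)\le1$, and give the pair $\{i,j\}$ the color $(\lambda,\mu,P)$.

There are at most $(k+1)^2|\PP|$ colors. By Theorem~\ref{thm:Ramsey}, it suffices to bound the size $m$ of a subfamily all of whose pairs have one color $(\lambda,\mu,P)$. Assume $m\ge2$, and renumber the subfamily as $A_1,\dots,A_m$, preserving its order. If $\lambda\ne0$, then $v_{ij}$ is point number $\lambda$ of $F(A_i)$, and so depends only on $i$. Likewise, if $\mu\ne0$, then $v_{ij}$ depends only on $j$.

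\emph{Case~1:} Suppose one of the labels is $0$. If $\mu=0$, then $\lambda\neq0$, and the single point $v_{12}=\dots=v_{1m}$ is within $R$ of each of $A_2,\dots,A_m$. If $\lambda=0$, then similarly $v_{1m}$ is within $R$ of each of $A_1,\dots,A_{m-1}$. Either way $m\le b(R)+1$.

\emph{Case~2:} Suppose neither label is $0$. Then $v_{ij}=v_{im}=v_{1m}$ for all $i<j$. So every $z_{ij}$ is within $1$ of the same peripheral coset $Q:=v_{1m}P$, and hence $A_i$ and $A_j$ are within $R+1$ of a common point of $Q$. Lemma~\ref{lem:Peripheral} gives $m\le M(R+1)$.
\end{proof}

\section{Height and width}
\label{sec:Width}

An element $f\in G$ is \emph{loxodromic} if it has infinite order and is not conjugate into a member of $\PP$. For such an element, $\dhat(1,f^n)\to\infty$ as $n\to\infty$ \cite[Corollary~4.20]{Osin06}. The \emph{height} of $H$ is the supremum of the sizes of finite families of distinct cosets $g_iH$ such that $\bigcap_i g_iHg_i^{-1}$ contains a loxodromic element. The \emph{width} is defined in the same way, except that only the pairwise intersections are required to contain loxodromic elements. These agree with the definitions in \cite[Section~8]{HW09}, since, as recalled there, a subgroup contains a loxodromic element exactly when it is neither finite nor conjugate into a member of $\PP$.

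The proof below is the argument of \cite[Lemma~8.4]{HW09}, with a long segment in place of an axis.

\begin{cor}[Hruska--Wise, Theorem~1.4, \cite{HW09}]
Every relatively quasiconvex subgroup $H$ of $G$ has finite height. Under the hypothesis of Theorem~\ref{thm:Main}, it also has finite width.
\end{cor}

\begin{proof}
Suppose a loxodromic element $f$ lies in $g_iHg_i^{-1}$ for $i=1,\dots,n$, and put $L:=\max_i\dhat(1,g_i)$. Choose a power $h$ of $f$ so that a relative geodesic from $1$ to $h$ has a vertex $v$ at relative distance more than $L+2\nu$ from both ends. For each $i$, complete this geodesic to a relative geodesic quadrilateral with corners $1$, $g_i$, $hg_i$, $h$. The sides from $1$ to $g_i$ and from $h$ to $hg_i$ have relative length at most $L$, so they do not come within $2\nu$ of $v$. Hence $v$ is within $2\nu$ of the side from $g_i$ to $hg_i$, whose endpoints lie in $g_iH$.

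Thus all the cosets $g_iH$ come within $2\nu+\sigma$ of $v$, and the height is at most $b(2\nu+\sigma)$. The case $n=2$ shows that the cosets in any family counted by the width are pairwise within $4\nu+2\sigma$. Theorem~\ref{thm:Main} bounds the size of such a family.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMST19}
Y.~Antol\'in, M.~Mj, A.~Sisto, S.~J.~Taylor, \emph{Intersection properties of stable subgroups and bounded cohomology}, Indiana Univ. Math. J. 68 (2019) 179--199.

\bibitem{CDV17}
V.~Chepoi, F.~F.~Dragan, Y.~Vax\`es, \emph{Core congestion is inherent in hyperbolic networks}, Proc. 28th ACM--SIAM Symposium on Discrete Algorithms (2017) 2264--2279; arXiv:1605.03059.

\bibitem{DS05}
C.~Dru\c{t}u, M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, with an appendix by D.~Osin and M.~Sapir, Topology 44 (2005) 959--1058.

\bibitem{GMRS98}
R.~Gitik, M.~Mitra, E.~Rips, M.~Sageev, \emph{Widths of subgroups}, Trans. Amer. Math. Soc. 350 (1998) 321--329.

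\bibitem{HHP23}
T.~Haettel, N.~Hoda, H.~Petyt, \emph{Coarse injectivity, hierarchical hyperbolicity, and semihyperbolicity}, Geom. Topol. 27 (2023) 1587--1633; arXiv:2009.14053.

\bibitem{HW09}
G.~C.~Hruska, D.~T.~Wise, \emph{Packing subgroups in relatively hyperbolic groups}, Geom. Topol. 13 (2009) 1945--1988; arXiv:math/0609369.

\bibitem{Osin06}
D.~V.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no.~843.

\bibitem{Ramsey30}
F.~P.~Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) 30 (1930) 264--286.

\bibitem{Sageev97}
M.~Sageev, \emph{Codimension--$1$ subgroups and splittings of groups}, J. Algebra 189 (1997) 377--389.

\bibitem{Tran19}
H.~C.~Tran, \emph{On strongly quasiconvex subgroups}, Geom. Topol. 23 (2019) 1173--1235.

\end{thebibliography}

\end{document}
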